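\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\bn}{\mathbf n}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\til}{\widetilde}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\MT}{MT}
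\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Frob}{Frob}

\title[Torsion over torsion fields]{On the size and structure of the torsion of abelian varieties over torsion fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ and $B$ be abelian varieties over a number field $K$, and let $K_B$ be the field generated by the torsion points of $B$. Achter, Duan and Wang decided, under the Mumford--Tate conjecture and up to a finite extension of $K$, whether $A(K_B)_{\tors}$ is finite. We sharpen both sides of their dichotomy. In the finite case we find, unconditionally, the least $\gamma$ such that $\#A(L)_{\tors}\ll_\varepsilon[L:K_B]^{\gamma+\varepsilon}$. Under the Mumford--Tate conjecture, and for $A$ absolutely simple, it is $2\dim A/(\dim\MT(A\times B)-\dim\MT(B))$. Without extending $K$, we show that $A(K_B)_{\tors}$ is always the sum of a finite group and a divisible group. Under the conjecture, the corank of its $\ell$-primary part depends, for large $\ell$, only on the Frobenius class of $\ell$ in a fixed number field, and we compute it when $K$ is large.
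\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a nonzero abelian variety over a number field $K\subset\C$. Its torsion is finite over every number field and infinite over $\bar K$, and two lines of work study what happens in between. The first looks for infinite extensions over which the torsion stays finite. Ribet \cite{Rib} proved that the cyclotomic closure of $K$ is one, and Zarhin \cite{Zar} proved that $K^{\rm ab}$ is one if $A$ has no factor of CM type over $K$. The second bounds the torsion over a finite extension in terms of its degree. Masser \cite{Mas} obtained a polynomial bound, Hindry and Ratazzi \cite{HR} predicted the best exponent, and Le Fourn, Lombardo and Zywina \cite{LLZ} deduced their prediction from the Mumford--Tate conjecture.

Building on Serre's work on pairs of elliptic curves \cite{Se72}, Achter, Duan and Wang \cite{ADW} studied the field $K_B$ generated by the torsion of a second abelian variety $B/K$. They call $A$ \emph{potentially torsion infinite} for $B$ if $A(L_B)_{\tors}$ is infinite for some finite $L/K$, and \emph{essentially torsion finite} for $B$ otherwise. Their main result \cite[Theorems 1.3 and 4.10]{ADW} assumes the Mumford--Tate conjecture for $A$ and $B$. It states that an absolutely simple $A$ is potentially torsion infinite for $B$ exactly when
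\begin{equation}\label{E:ADW}
\dim\MT(A\times B)=\dim\MT(B),
\end{equation}
and that in this case $A[\ell^\infty]$ is rational over $L_B$ for a number field $L$ which depends on $\ell$. This leaves a question on each side of the dichotomy.

\begin{ques}\label{Q}
If $A$ is essentially torsion finite for $B$, how fast can its torsion grow in finite extensions of $K_B$? If it is not, which torsion points are rational over $K_B$, for one fixed field $K$?
\end{ques}

The first part is answered by the following invariant. If an algebraic group $H$ acts on a vector space $W$, we write $H|W$ for its image in $\GL_W$.

\begin{defn}\label{D:gamma}
Let $G_\ell$ be the connected $\ell$-adic monodromy group of $A\times B$, and let $H_\ell$ be the identity component of the kernel of its action on $V_\ell B$. Set
\[
\gamma(A,B)=\max_\ell\ \max_W\ \frac{\dim W}{\dim (H_\ell|W)}\ \in\Q_{>0}\cup\{\infty\},
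\]
where $W$ runs over the nonzero $G_\ell$-stable subspaces of $V_\ell A$.
\end{defn}

Only finitely many ratios can occur, so the maximum exists. If it is finite, it is at most $2\dim A$.

\begin{thm}[see Theorem~\ref{T:growth} and Proposition~\ref{P:hodge}]\label{T:A}
Let $A\neq0$ and $B$ be any abelian varieties over $K$, and let $\gamma=\gamma(A,B)$.
\begin{enumerate}
\item $A$ is essentially torsion finite for $B$ if and only if $\gamma<\infty$. In that case, for all $\varepsilon>0$ and all finite extensions $L/K_B$,
\[
\#A(L)_{\tors}\ll_{A,B,K,\varepsilon}[L:K_B]^{\gamma+\varepsilon},
\]
and no smaller number can replace $\gamma$.
\item If $A$ and $B$ satisfy the Mumford--Tate conjecture, then
\[
\gamma=\max_{A'}\frac{2\dim A'}{\dim\MT(A'\times B)-\dim\MT(B)},
\]
where $A'$ runs over the nonzero abelian subvarieties of $A_{\bar K}$.
\end{enumerate}
\end{thm}

Thus the difference between the two sides of \eqref{E:ADW} determines the rate of growth of torsion, and the criterion of \cite{ADW} is the case of a vanishing denominator.

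Our second result requires no extension of the base field. Throughout, ``almost all'' means ``all but finitely many''.

\begin{thm}[see Theorems~\ref{T:div} and~\ref{T:frob}]\label{T:B}
Let $A$ and $B$ be any abelian varieties over $K$.
\begin{enumerate}
\item There are a finite group $\Phi$ and integers $r_\ell\ge0$ such that
\[
A(K_B)_{\tors}\cong\Phi\oplus\bigoplus_\ell(\Q_\ell/\Z_\ell)^{r_\ell}.
\]
\item If $A$ and $B$ satisfy the Mumford--Tate conjecture, there are a finite Galois extension $\Omega/\Q$ and a class function $r$ on $\Gal(\Omega/\Q)$ such that $r_\ell=r(\Frob_\ell)$ for almost all $\ell$.
\end{enumerate}
\end{thm}

By (a), which is unconditional, $A(K_B)_{\tors}$ is finite as soon as each of its primary parts is. By (b), the set of $\ell$ with $A[\ell](K_B)\ne0$ is either finite or of positive density. Positive density is obtained in \cite[Lemma 4.7]{ADW} for large $K$ and under a further hypothesis on the Galois image.

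For large $K$ the function $r$ has a Hodge-theoretic description. Let $\til G_B\to\MT(B)$ be the largest isogeny of connected $\Q$-groups to which the Hodge cocharacter lifts (\S\ref{S:MT}), and let $\Delta_B$ be its kernel. Condition \eqref{E:ADW} makes $H_1(A,\Q)$ a representation of $\til G_B$.

\begin{thm}\label{T:C}
Suppose that $A$ and $B$ satisfy the Mumford--Tate conjecture, and that $A$ is absolutely simple and potentially torsion infinite for $B$. There is a finite extension $K_0/K$ such that, for each finite $L/K_0$,
\[
A[\ell^\infty](L_B)=A[\ell^\infty]^{\Delta_B(\Q_\ell)}\qquad\text{for almost all }\ell.
\]
Exactly one of the following holds, and each case occurs.
\begin{enumerate}
\item The map $\MT(A\times B)\to\MT(B)$ is an isomorphism. Then all torsion points of $A$ are rational over $(K_0)_B$.
\item It is not an isomorphism, but $\Delta_B(\bar\Q)^\varphi$ fixes a nonzero vector of $H_1(A,\bar\Q)$ for some $\varphi\in\Gal(\bar\Q/\Q)$. Then for each finite $L/K_0$ the primes $\ell$ with $A[\ell](L_B)\ne0$ have a density, which is independent of $L$ and lies strictly between $0$ and $1$.
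\item There is no such $\varphi$. Then, for each finite $L/K$, we have $A[\ell](L_B)=0$ for almost all $\ell$.
\end{enumerate}
\end{thm}

The Mumford--Tate conjecture remains a hypothesis in Theorems \ref{T:A}(b), \ref{T:B}(b) and \ref{T:C}. In the first of these it cannot be avoided: for $B=0$ and $A$ absolutely simple, the formula is equivalent to the conjecture \cite[Theorem 1.3]{LLZ}. We have not been able to prove the bare criterion \eqref{E:ADW} without it.

Section~\ref{S:prelim} estimates the congruence quotients of $\ell$-adic groups. Section~\ref{S:av} treats a single abelian variety. It identifies the torsion subgroups which are largest relative to their degree, and it describes the exact Galois image for large $\ell$. The theorems are proved in Section~\ref{S:pairs}, and Section~\ref{S:app} works out examples.

We close by comparing our results with the nearest earlier work.
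\begin{enumerate}[label=(\arabic*)]
\item For $B=0$, the optimal exponent under the Mumford--Tate conjecture is the main theorem of \cite{LLZ}, where it is also related unconditionally to the $\ell$-adic monodromy groups. Definition~\ref{D:gamma} is modeled on the slope introduced there. That paper counts points on the stabilizers of arbitrary submodules. We avoid this by applying the familiar Harder--Narasimhan argument directly to finite torsion subgroups (Lemma~\ref{L:HN}).
\item The role of isogenies to which the Hodge cocharacter lifts goes back to Serre and Wintenberger \cite{Win95}. Proposition~\ref{P:image} is deduced from work of Cadoret and Moonen \cite{CM}. Lemma~\ref{L:torsor} uses the method of Deligne and Milne--Shih \cite{DMOS} of deforming to a CM point.
\item Lombardo \cite{Lom} showed, under the Mumford--Tate conjecture, that if $A$ and $B$ have the same division fields then $\MT(A\times B)$ maps to $\MT(A)$ and $\MT(B)$ by isogenies. By Corollary~\ref{C:fields}, these maps are isomorphisms if and only if $L_A=L_B$ for some finite $L/K$.
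\end{enumerate}

\section{Preliminaries}\label{S:prelim}

\subsection{Reductive group schemes}
Reductive group schemes have connected fibers.

\begin{lemma}\label{L:closure}
Let $\cG$ be a reductive group scheme over $\Z_\ell$, and let $H$ be a connected normal subgroup of its generic fiber. The Zariski closure of $H$ in $\cG$ is reductive.
\end{lemma}

\begin{proof}
Closure commutes with flat base change, so we may work over the strict henselization, where $\cG$ splits. Write $\cG=(\mathcal Z\times\prod_i\cG_i)/\mathcal D$, with $\mathcal Z$ a split torus, the $\cG_i$ simply connected and almost simple, and $\mathcal D$ finite, central and diagonalizable. Then $H$ is the image of the generic fiber of $\cG'=\mathcal Z'\times\prod_{i\in J}\cG_i$, for some subtorus $\mathcal Z'$ and some set $J$. The group $\mathcal D\cap\cG'$ is an intersection of diagonalizable subgroups of a split torus, so it is diagonalizable. Hence $\cG'/(\mathcal D\cap\cG')$ is reductive. It maps to $\cG$ by a finite monomorphism, that is, by a closed immersion. It is flat, so it is the closure of $H$.
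\end{proof}

\begin{lemma}\label{L:kernel}
Let $\cH$ be a reductive group scheme over $\Z_\ell$, with generic fiber $H$, acting on a free $\Z_\ell$-module $M$ of finite rank. Put $d=\dim(H|M_{\Q_\ell})$. Let $X$ be the character group of a geometric maximal torus, $X_M\subset X$ the subgroup generated by the weights of $M$, and $t=\#(X/X_M)_{\tors}$. If $\ell>\max(t,\rank M)$, then:
\begin{enumerate}
\item the image of $\Lie\cH$ in $\End(M/\ell M)$ has dimension $d$;
\item the image of $\cH(\F_\ell)$ in $\Aut(M/\ell M)$ has order at least $3^{-\dim H}t^{-1}\ell^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The root datum and the weights are the same on the two geometric fibers. Let $R_0$ be the set of roots $\alpha$ with $\langle X_M,\alpha^\vee\rangle=0$, and put $e=\rank(X/X_M)+\#R_0$. Let $k$ be $\bar\Q_\ell$ or $\bar\F_\ell$, let $S\subset\cH_k$ be a maximal torus, and let $J$ be the scheme-theoretic kernel of $\cH_k\to\GL_{M_k}$.

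If $\alpha\in R_0$, the group generated by the root groups $U_{\pm\alpha}$ is generated by conjugates of the image of $\alpha^\vee$, so it lies in $J$. The group $S\cap J$ has character group $X/X_M$. Intersecting $J$ with the big cell therefore gives $\dim J\ge e$.

On the other hand, $\Lie J$ is a sum of weight spaces for $S$. Its intersection with $\Lie S$ is $\Hom(X/X_M,k)$, which has dimension $\rank(X/X_M)$ because $\ell\nmid t$. If $\alpha\notin R_0$, some weight $\omega$ has $0<|\langle\omega,\alpha^\vee\rangle|<\rank M<\ell$. Then the bracket of the root vectors for $\pm\alpha$ acts nontrivially on $M_k$, so neither vector lies in $\Lie J$. Thus $\dim\Lie J\le e$.

So $J$ is smooth of dimension $e$ for both choices of $k$. Hence $d=\dim H-e$, and (a) follows. The finite normal subgroup $J/J^\circ$ of the connected reductive group $\cH_k/J^\circ$ is central, so it lies in the image of $S$. Therefore $J=J^\circ(S\cap J)$ has at most $t$ components. A connected linear group of dimension $m$ over $\F_\ell$ has between $(\ell-1)^m$ and $(\ell+1)^m$ points \cite[Lemma 3.5]{Nori}. The image in (b) thus has order at least $(\ell-1)^{\dim H}/(t(\ell+1)^e)$, which suffices.
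\end{proof}

\subsection{Congruence quotients}\label{S:cong}
Let $T=\bigoplus_\lambda T_\lambda$ be a finite direct sum of free $\Z_\ell$-modules of finite rank. Put $V_\lambda=T_\lambda\otimes\Q_\ell$ and $V=\bigoplus V_\lambda$, and let $H\subset\prod\GL_{V_\lambda}$ be a connected algebraic subgroup. For a tuple $\bn=(n_\lambda)$ of nonnegative integers, set
\begin{equation}\label{E:dn}
T(\bn)=\bigoplus_\lambda T_\lambda/\ell^{n_\lambda}T_\lambda,\qquad
W_j=\bigoplus_{n_\lambda\ge j}V_\lambda,\qquad
d(\bn)=\sum_{j\ge1}\dim(H|W_j).
\end{equation}
Note that $\log_\ell\#T(\bn)=\sum_{j\ge1}\dim W_j$.

\begin{lemma}\label{L:small}
Let $N$ be a compact open subgroup of $H(\Q_\ell)$ which preserves $T$.
\begin{enumerate}
\item There is $c>0$ such that, for every $\bn$, the image of $N$ in $\Aut T(\bn)$ has order at least $c\,\ell^{d(\bn)}$.
\item If $W\subset V$ is $H$-stable, the image of $N$ in $\Aut((T\cap W)/\ell^m)$ has order $O(\ell^{m\dim(H|W)})$ as $m\to\infty$.
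\end{enumerate}
\end{lemma}

\begin{proof}
Choose a lattice $\mathfrak l$ in $\Lie H$ with $\mathfrak l\subset\ell^2\End(T)$ and $\exp\mathfrak l\subset N$. For any lattice $M$, the exponential is an isometry on $\ell^2\End(M)$. Finitely many translates of $\exp\mathfrak l$ cover $N$, and the restriction $\mathfrak l|W$ has rank $\dim(H|W)$. This proves (b).

By the same isometry, the image in (a) has order at least $[\mathfrak l:\mathfrak l(\bn)]$, where $\mathfrak l(\bn)$ is the set of elements of $\mathfrak l$ which kill $T(\bn)$. Choose $b\ge0$ such that
\[
\Lie(H|W)\cap\End(T\cap W)\subset\ell^{-b}(\mathfrak l|W)
\]
for each of the finitely many partial sums $W$ of the $V_\lambda$. The kernels $\mathfrak k_j$ of $\mathfrak l\to\mathfrak l|W_j$ form an increasing chain of saturated submodules. Choose a basis $(x_i)$ of $\mathfrak l$ containing a basis of each, and let $m_i=\#\{j\ge1:x_i\notin\mathfrak k_j\}$. Then $\sum m_i=d(\bn)$.

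Let $x=\sum a_ix_i\in\mathfrak l(\bn)$. For each $j$ we have $x|W_j\in\ell^j\End(T\cap W_j)$, hence $x|W_j\in\ell^{j-b}(\mathfrak l|W_j)$. The $x_i$ outside $\mathfrak k_j$ restrict to a basis of $\mathfrak l|W_j$. Taking $j=m_i$ when $m_i\geq1$ gives $a_i\in\ell^{m_i-b}\Z_\ell$. So $[\mathfrak l:\mathfrak l(\bn)]\ge\ell^{d(\bn)-b\dim H}$.
\end{proof}

For large $\ell$ we need a constant which does not depend on $\ell$.

\begin{lemma}\label{L:large}
Suppose that the Zariski closure $\cH$ of $H$ in $\GL_T$ is reductive. Let $X$ be as in Lemma~\ref{L:kernel}, and suppose that $\#(X/X')_{\tors}\le t$ whenever $X'$ is generated by a set of weights of $T$. If $\ell>\max(t,\rank T)$, then for every $\bn$ the image of $\cH(\Z_\ell)$ in $\Aut T(\bn)$ has order at least $3^{-\dim H}t^{-1}\ell^{d(\bn)}$.
\end{lemma}

\begin{proof}
Let $I_j$ be the image of $\cH(\Z_\ell)$ in $\Aut(T(\bn)/\ell^j)$, and let $\cH_j$ be the kernel of $\cH(\Z_\ell)\to\cH(\Z/\ell^j)$. The group $\cH_{j-1}$ maps trivially to $I_{j-1}$, and $(T\cap W_j)/\ell^j$ is a summand of $T(\bn)/\ell^j$. So $\#I_j/\#I_{j-1}$ is at least the order of the image of $\cH_{j-1}$ in $\Aut((T\cap W_j)/\ell^j)$. By smoothness, $\cH_0/\cH_1=\cH(\F_\ell)$. For $j\ge2$ we have $\cH_{j-1}/\cH_j=\Lie\cH_{\F_\ell}$, with $x$ acting as $1+\ell^{j-1}x$. Now apply Lemma~\ref{L:kernel}(b) for $j=1$ and Lemma~\ref{L:kernel}(a) for $j\ge2$, and multiply.
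\end{proof}

\section{Torsion subgroups and Galois images}\label{S:av}

\subsection{Galois representations}
We write $\Gal(F)$ for the absolute Galois group of $F$. Let $C/K$ be an abelian variety. Let $\rho=(\rho_\ell)$ be the action of $\Gal(K)$ on $\prod T_\ell C$, let $\Gamma_\ell$ be the image of $\rho_\ell$, and let $G_\ell$ be the identity component of the Zariski closure of $\Gamma_\ell$. As in \cite{ADW}, we say that $C$ has \emph{connected, independent} Galois representations if each of these closures is connected and the image of $\rho$ is $\prod\Gamma_\ell$.

By Serre \cite{Se81,Se13}, this holds over some finite extension of $K$. Over any further finite extension the image of $\rho$ is open in a product, and it becomes a product again once we adjoin $C[m]$ for a sufficiently divisible $m$. Hence every finite extension of $K$ lies in a finite \emph{Galois} extension over which $C$ has connected, independent Galois representations.

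We use the following known results, none of which needs the Mumford--Tate conjecture.

\begin{thm}\label{T:known}
Suppose that $C$ has connected, independent Galois representations.
\begin{enumerate}
\item \textup{(Faltings \cite{Fal}; see also \cite{Del}.)} The group $G_\ell$ is reductive, and all endomorphisms of $C$ are defined over $K$. The algebra $\Z_\ell[\Gamma_\ell]\subset\End(T_\ell C)$ has finite index in the commutant of $\End(C)$, and equals it for almost all $\ell$.
\item \textup{(Bogomolov \cite{Bog}.)} The group $\Gamma_\ell$ is open in $G_\ell(\Q_\ell)$.
\item \textup{(Serre, Wintenberger \cite{Win02}; see \cite[Theorem 1.2]{Zyw}.)} For almost all $\ell$, the Zariski closure $\cG_\ell$ of $G_\ell$ in $\GL_{T_\ell C}$ is reductive. The index $[\cG_\ell(\Z_\ell):\Gamma_\ell]$ is bounded independently of $\ell$.
\item \textup{(Serre \cite{Se81}.)} There is one subtorus of the diagonal torus of $\GL_{2\dim C}$ which, for every $\ell$, is conjugate over $\bar\Q_\ell$ to a maximal torus of $G_\ell$.
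\end{enumerate}
\end{thm}

\subsection{Extremal subgroups}

\begin{lemma}\label{L:HN}
Let $A/K$ be an abelian variety, let $M/K$ be a Galois extension, possibly infinite, and fix $s>0$ and $m\ge1$. The function
\[
f(Y)=\frac{\#Y}{[M(Y):M]^s}
\]
on subgroups $Y\subset A[m]$ attains its maximum at a subgroup which is stable under $\Gal(K)$ and under $\End_K(A)$.
\end{lemma}

\begin{proof}
Let $U_Y=\Gal(M(Y))$, and let $v$ be the Haar probability measure on $\Gal(M)$, so that $f(Y)=\#Y\cdot v(U_Y)^s$. We have $U_{Y+Z}=U_Y\cap U_Z$ and $U_{Y\cap Z}\supset U_YU_Z$. Hence
\[
v(U_Y)v(U_Z)=v(U_Y\cap U_Z)\,v(U_YU_Z)\le v(U_{Y+Z})\,v(U_{Y\cap Z}).
\]
Since $\#Y\cdot\#Z=\#(Y+Z)\cdot\#(Y\cap Z)$, we get $f(Y)f(Z)\le f(Y+Z)f(Y\cap Z)$. So a sum of maximizers is a maximizer, and there is a largest maximizer $Y$. As $M/K$ is Galois, $f$ is invariant under $\Gal(K)$, and therefore so is $Y$. The $\End_K(A)$-module generated by $Y$ contains $Y$ and generates the same field, so it equals $Y$.
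\end{proof}

Now suppose that $A$ has connected, independent Galois representations. Let $E$ be the center of $\End(A)\otimes\Q$, and suppose that its maximal order $\OO$ acts on $A$. This can be arranged by an isogeny. Then $T_\ell A=\bigoplus_{\lambda\mid\ell}T_\lambda$, where $\lambda$ runs over the primes of $\OO$ above $\ell$. For $\bn=(n_\lambda)$ put
\[
A[\bn]=\bigoplus_\lambda\ell^{-n_\lambda}T_\lambda/T_\lambda\subset A[\ell^\infty].
\]
This Galois module is isomorphic to the module $T(\bn)$ of \eqref{E:dn}.

\begin{lemma}\label{L:stable}
There are integers $e_\ell\ge0$, zero for almost all $\ell$, with the following property. If a finite subgroup $Y\subset A[\ell^\infty]$ is stable under $\Gal(K)$ and $\End(A)$, then $\ell^{e_\ell}A[\bn]\subset Y\subset A[\bn]$ for some $\bn$.
\end{lemma}

\begin{proof}
By the double centralizer theorem, $\End(A)$ and its commutant in $\End(H_1(A,\Z))$ generate a subring of finite index in $\End_\OO(H_1(A,\Z))$. By Theorem~\ref{T:known}(a), the $\Z_\ell$-algebra generated by $\End(A)$ and $\Gal(K)$ therefore contains $\ell^{e}\prod_\lambda\End_{\OO_\lambda}(T_\lambda)$, where $e=0$ for almost all $\ell$.

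The $\OO$-module $Y$ is the sum of its parts $Y_\lambda$. If $\lambda^a$ is the annihilator of $Y_\lambda$, then $Y_\lambda$ generates $A[\lambda^a]$ under $\End_{\OO_\lambda}(T_\lambda)$. Hence $\ell^eA[\lambda^a]\subset Y_\lambda\subset A[\lambda^a]$. Let $n_\lambda$ be least with $\ell^{n_\lambda}\in\lambda^a$. We may take $e_\ell=e$ if $\ell$ is unramified in $E$, and $e_\ell=e+1$ otherwise.
\end{proof}

\subsection{The Mumford--Tate conjecture and the Hodge-maximal cover}\label{S:MT}
Let $C/K$ be an abelian variety, $V=H_1(C,\Q)$ and $G=\MT(C)\subset\GL_V$. Deligne proved that $G_\ell\subset G_{\Q_\ell}$ \cite[Ch.~I]{DMOS}. The Mumford--Tate conjecture asserts equality for all $\ell$. If it holds for $A$ and $B$, then it holds for $A\times B$ \cite{Com}.

The class of the Hodge cocharacter $\mu$ generates a Galois submodule of finite index in the algebraic fundamental group $\pi_1(G)$. This submodule corresponds to an isogeny of connected $\Q$-groups
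\[
\pi\colon\til G\to G,
\]
the largest one to which $\mu$ lifts \cite[\S2.2]{CM}. We call $\til G$ the \emph{Hodge-maximal cover} of $G$. The simply connected cover $G^{\rm sc}$ of the derived group of $G$ maps to $\til G$. We spread out all $\Q$-varieties and morphisms over $\Z[1/n]$ for a suitable $n$. Their $\Z_\ell$-points are then independent of choices for almost all $\ell$.

The center of $G$ is isogenous to the product of $\mathbb G_m$ and a torus which is compact over $\mathbb R$, so its arithmetic subgroups are finite. Isogenies map arithmetic groups onto arithmetic groups. Consequently:
\begin{equation}\label{E:arith}
\parbox{0.82\textwidth}{every arithmetic subgroup of $G(\Q)$ or $\til G(\Q)$ has a subgroup of finite index which lies in the image of $G^{\rm sc}(\Z[1/n])$.}
\end{equation}

\begin{prop}\label{P:image}
Suppose that $C$ satisfies the Mumford--Tate conjecture. There is a finite extension $K_1/K$ such that, for each finite $L/K_1$,
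\[
\rho_\ell(\Gal(L))=\pi(\til G(\Z_\ell))\qquad\text{for almost all }\ell.
\]
\end{prop}

\begin{proof}
The homomorphism $h$ defining the Hodge structure lifts to a homomorphism $\til h$ with values in $\til G$. Their conjugacy classes give an isogeny of Shimura data whose source is maximal in the sense of \cite[\S2.7, Remark 2.8]{CM}. Choose neat compact open subgroups $\til U\subset\til G(\Af)$ and $U\subset G(\Af)$ with $\pi(\til U)\subset U$. Let $\til S\to S$ be the finite map between the components of the two Shimura varieties which contain $\til s=[\til h,1]$ and $s=[h,1]$. The towers of level coverings define homomorphisms $\til\phi\colon\pi_1(\til S)\to\til U$ and $\phi\colon\pi_1(S)\to U$ on arithmetic fundamental groups, compatibly with $\pi$ \cite[\S3.1, Remark 3.2]{CM}. By maximality, $\til\phi$ has open image \cite[Corollary 3.7(iii)]{CM}.

The point $s$ is defined over a finite extension $K_1$ of $K$, and the restriction of $\phi$ to $s$ is $\rho|_{\Gal(K_1)}$ \cite[\S5]{CM}. After enlarging $K_1$, the point $\til s$ is also defined over it. Restricting $\til\phi$ to $\til s$ gives a lift $\til\rho\colon\Gal(K_1)\to\til U$ of $\rho$. It suffices to show that $\til\rho_\ell(\Gal(L))=\til G(\Z_\ell)$ for almost all $\ell$.

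Enlarge $n$ so that $\prod_{\ell\nmid n}\til G(\Z_\ell)$ is a direct factor of $\til U$. Let $\Sigma_\ell$ be the image of $G^{\rm sc}(\Z_\ell)$, a normal subgroup of $\til G(\Z_\ell)$, and put $Q=\prod_{\ell\nmid n}\til G(\Z_\ell)/\Sigma_\ell$. The image under $\til\phi$ of the geometric fundamental group is the closure of an arithmetic group, so its image in $Q$ is finite by \eqref{E:arith}. The geometric fundamental group and the section at $\til s$ together generate $\pi_1(\til S_L)$, whose image in $Q$ is open. Thus $\til\rho(\Gal(L))$ has open image in $Q$, and
\[
\til\rho_\ell(\Gal(L))\,\Sigma_\ell=\til G(\Z_\ell)\qquad\text{for almost all }\ell.
\]

By Theorem~\ref{T:known}(c), the Mumford--Tate conjecture and the finiteness of $\ker\pi$, the index of $\til\rho_\ell(\Gal(L))$ in $\til G(\Z_\ell)$ is bounded. Once $\ell$ exceeds this bound, every pro-$\ell$ subgroup acts trivially on the cosets, and so lies in $\til\rho_\ell(\Gal(L))$. The group $G^{\rm sc}(\F_\ell)$ is generated by its unipotent elements, so $\Sigma_\ell$ is generated by pro-$\ell$ subgroups. Hence $\Sigma_\ell\subset\til\rho_\ell(\Gal(L))$.
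\end{proof}

To work over $K$ itself, we must also control elements outside $\Gal(K_1)$.

\begin{lemma}\label{L:torsor}
Let $\sigma\in\Gal(K)$. There are a right $\til G$-torsor $P$ over $\Q$ and a morphism $j\colon P\to\GL_V$ satisfying $j(pg)=j(p)\pi(g)$, such that $\rho_\ell(\sigma)\in j(P(\Z_\ell))$ for almost all $\ell$.
\end{lemma}

\begin{proof}
Extend $\sigma$ to an automorphism of $\C$. Since $C$ is defined over $K$, we have $\sigma C_\C=C_\C$. Place $C_\C$ as the fiber at $s$ of the usual abelian scheme over a connected complex Shimura variety $S$ for $G$, and let $C_0$ be the fiber at a CM point $s_0$ \cite[Ch.~I, \S6]{DMOS}. By \eqref{E:arith}, after passing to a finite \'etale cover of $S$ we may assume that the $\ell$-adic monodromy of the family lies in $\pi(\til G(\Z_\ell))$ for almost all $\ell$.

A path from $s$ to $s_0$ gives an isomorphism $\alpha\colon V\to H_1(C_0,\Q)$, which identifies $\MT(C_0)$ with a torus $T_0\subset G$. The Hodge cocharacter of $C_0$ is conjugate to $\mu$, so it lifts to $\til T_0=\pi^{-1}(T_0)^\circ$. A faithful representation of $\til T_0$ is then a polarizable Hodge structure of CM type. It therefore lies in the tensor category generated by the homology of some CM abelian variety $C_1$ \cite[Ch.~I, \S4]{Mil}. If $D=C_0\times C_1$, it follows that $\MT(D)\to T_0$ factors through $\til T_0\subset\til G$.

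Hodge tensors on $D$ are absolutely Hodge \cite[Ch.~I]{DMOS}. So we may form the $\Q$-scheme $P_D$ of isomorphisms $H_1(D,\Q)\to H_1(\sigma D,\Q)$ which carry each Hodge tensor of weight zero to its $\sigma$-conjugate. It is a right $\MT(D)$-torsor. The map $\sigma_*$ induced by $\sigma$ on Tate modules is a point of $P_D(\Z_\ell)$ for almost all $\ell$. Points of $P_D$ send $H_1(C_0)$ to $H_1(\sigma C_0)$. A path from $\sigma s_0$ to $\sigma s$ in $(\sigma S)(\C)$ gives an isomorphism $\beta\colon H_1(\sigma C_0,\Q)\to V$. Define
\[
P=P_D\times^{\MT(D)}\til G,\qquad j([p,g])=\beta\circ p|_{H_1(C_0)}\circ\alpha\circ\pi(g).
\]
The isomorphism of schemes $S\cong\sigma S$ identifies their \'etale paths. The two chosen paths thus compose to an \'etale loop at $s$, and
\[
j([\sigma_*,1])=\beta\sigma_*\alpha=\rho_\ell(\sigma)\,u_\ell,
\]
where $u_\ell$ is the monodromy of this loop. For almost all $\ell$ we have $u_\ell\in\pi(\til G(\Z_\ell))$, and the claim follows from the equivariance of $j$.
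\end{proof}

\section{Torsion for pairs of abelian varieties}\label{S:pairs}

\subsection{Division fields for a pair of abelian varieties}\label{S:setup}
Put $C=A\times B$. Recall that $H_\ell$ is the identity component of $\ker(G_\ell\to\GL_{V_\ell B})$. It acts faithfully on $V_\ell A$, and it is unchanged by isogenies and by finite extensions of $K$.

In this subsection, assume that $C$ has connected, independent Galois representations and that $\OO$ acts on $A$. By independence,
\begin{equation}\label{E:N}
\rho(\Gal(K_B))=\prod_\ell N_\ell,\qquad N_\ell=\ker\bigl(\Gamma_\ell\to\GL(T_\ell B)\bigr).
\end{equation}
The group $\Gamma_\ell\cap H_\ell(\Q_\ell)$ has finite index in $N_\ell$, and it is open in $H_\ell(\Q_\ell)$ by Theorem~\ref{T:known}(b). We use the notation \eqref{E:dn} for $H_\ell$ acting on $T_\ell A=\bigoplus T_\lambda$.

\begin{lemma}\label{L:degree}
There is $c_0>0$ such that, for all $\ell$ and all $\bn=(n_\lambda)_{\lambda\mid\ell}$,
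\[
[K_B(A[\bn]):K_B]\ge c_0\,\ell^{d(\bn)}.
\]
\end{lemma}

\begin{proof}
The degree is the order of the image of $N_\ell$ in $\Aut A[\bn]$. Lemma~\ref{L:small}(a) handles any finite set of primes, so we may take $\ell$ large. By Theorem~\ref{T:known}(c) and Lemma~\ref{L:closure}, the closure $\cH_\ell$ of $H_\ell$ is reductive, and $N_\ell\cap\cH_\ell(\Z_\ell)=\Gamma_\ell\cap\cH_\ell(\Z_\ell)$ has bounded index in $\cH_\ell(\Z_\ell)$.

In a maximal torus of $G_\ell$, the identity component of the common kernel of the weights of $V_\ell B$ is a maximal torus of $H_\ell$. By Theorem~\ref{T:known}(d), this torus and its weights on $V_\ell A$ fall into finitely many isomorphism classes as $\ell$ varies. So the number $t$ of Lemma~\ref{L:large} can be chosen independently of $\ell$, and that lemma gives the result.
\end{proof}

\subsection{Essentially torsion finite pairs}
Let $\omega(m)$ be the number of distinct prime factors of $m$.

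\begin{thm}\label{T:growth}
Let $A\ne0$ and $B$ be abelian varieties over a number field $K$, and let $\gamma=\gamma(A,B)$.
\begin{enumerate}
\item If $\gamma<\infty$, there is $c\ge1$ such that every finite subgroup $Y\subset A(\bar K)$ satisfies
\[
\#Y\le c^{1+\omega(\#Y)}\,[K_B(Y):K_B]^\gamma.
\]
Hence $\#A(L)_{\tors}\ll_\varepsilon[L:K_B]^{\gamma+\varepsilon}$ for all finite $L/K_B$, and $A$ is essentially torsion finite for $B$.
\item If $\gamma<\infty$, there are finite extensions $L_m/K_B$ of unbounded degree with $\#A(L_m)_{\tors}\gg[L_m:K_B]^\gamma$.
\item If $\gamma=\infty$, then $A$ is potentially torsion infinite for $B$.
\end{enumerate}
\end{thm}

\begin{proof}
A finite extension of $K$ changes degrees by a bounded factor, and an isogeny changes the orders of torsion groups by a bounded factor. So we may assume the hypotheses of \S\ref{S:setup}.

(a) By the definition of $\gamma$ we have $\dim W_j\le\gamma\dim(H_\ell|W_j)$ for each $j$. Summing over $j$ and using Lemma~\ref{L:degree} gives
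\[
\#A[\bn]\le\ell^{\gamma d(\bn)}\le c_0^{-\gamma}\,[K_B(A[\bn]):K_B]^\gamma.
\]
Let $Y\subset A[\ell^\infty]$ be finite and stable under $\Gal(K)$ and $\End(A)$. By Lemma~\ref{L:stable}, it contains a group of the form $A[\bn']$ with index at most $\ell^{2e_\ell\dim A}$. This index is bounded independently of $\ell$. Hence
\begin{equation}\label{E:local}
\#Y\le c\,[K_B(Y):K_B]^\gamma,
\end{equation}
with $c\geq 1$ independent of $\ell$ and $Y$. By Lemma~\ref{L:HN}, with $M=K_B$ and $s=\gamma$, the inequality \eqref{E:local} then holds for \emph{every} finite subgroup of $A[\ell^\infty]$.

A general $Y$ is the sum of its primary parts $Y_\ell$, and \eqref{E:N} gives $[K_B(Y):K_B]=\prod_\ell[K_B(Y_\ell):K_B]$. Multiplying the inequalities \eqref{E:local} proves the first claim. For every $\eta>0$ we have $c^{\omega(m)}\ll_\eta m^\eta$. So every finite subgroup $Y\subset A(L)$ satisfies $(\#Y)^{1-\eta}\ll_\eta[L:K_B]^\gamma$, which proves the rest.

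(b), (c) Choose $\ell$ and $W$ attaining the maximum in Definition~\ref{D:gamma}, and let $d=\dim(H_\ell|W)$. Let $Y_m\subset A[\ell^m]$ be the image of $T_\ell A\cap W$, and put $L_m=K_B(Y_m)$. Then $\#Y_m=\ell^{m\dim W}$, while $[L_m:K_B]=O(\ell^{md})$ by Lemma~\ref{L:small}(b). If $d>0$ this gives (b), since the degrees are unbounded by (a). If $d=0$, the union of the $L_m$ is a finite extension $K_B(\theta)=K(\theta)_B$ of $K_B$, over which $A$ has infinite torsion.
\end{proof}

\begin{prop}\label{P:hodge}
If $A$ and $B$ satisfy the Mumford--Tate conjecture, then $\gamma(A,B)$ is given by the formula of Theorem~\ref{T:A}(b).
\end{prop}

\begin{proof}
Let $G=\MT(A\times B)$ and $H=\ker(G\to\MT(B))$. Then $G_\ell=G_{\Q_\ell}$ and $H_\ell=H^\circ_{\Q_\ell}$. For an abelian subvariety $A'\subset A_{\bar K}$, the kernel of $\MT(A'\times B)\to\MT(B)$ is $H|H_1(A',\Q)$. So the ratio attached to $A'$ is the one attached to $W=V_\ell A'$, and it is at most $\gamma(A,B)$.

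Conversely, let $H_1(A,\bar\Q)=\bigoplus_\tau V_\tau$ be the isotypic decomposition under $G$. It is indexed by $\Hom(E,\bar\Q)$, where $E$ is the center of $\End(A_{\bar K})\otimes\Q$. For a set $I$ of indices put $V_I=\bigoplus_{\tau\in I}V_\tau$ and $\delta(I)=\dim(H|V_I)$. After extension of scalars, each stable subspace $W$ lies in some $V_I$ on which $G$ acts with the same kernel. Hence
\[
\gamma(A,B)\le\bar\gamma:=\max_{I\ne\emptyset}\ \dim V_I/\delta(I).
\]
A Galois-stable set $I$ corresponds to an idempotent of $E$, and so to an abelian subvariety. It therefore suffices to show that such a set attains $\bar\gamma$.

If $\bar\gamma=\infty$, take $I=\{\tau:\delta(\{\tau\})=0\}$. Otherwise, let $\mathfrak k_I$ be the kernel of $\Lie H_{\bar\Q}$ on $V_I$. We have $\mathfrak k_{I\cup J}=\mathfrak k_I\cap\mathfrak k_J$ and $\mathfrak k_{I\cap J}\supset\mathfrak k_I+\mathfrak k_J$. So the nonpositive function $f(I)=\dim V_I-\bar\gamma\,\delta(I)$ satisfies
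\[
f(I)+f(J)\le f(I\cup J)+f(I\cap J).
\]
The union of all sets with $f(I)=0$ is then again such a set. It is nonempty and Galois-stable.
\end{proof}

\subsection{Torsion over the original base field}

\begin{thm}\label{T:div}
Let $A$ and $B$ be abelian varieties over a number field $K$. The group $A[\ell^\infty](K_B)$ is divisible for almost all $\ell$. Hence Theorem~\ref{T:B}(a) holds, with $r_\ell=\dim(V_\ell A)^{\Gal(K_B)}$.
\end{thm}

\begin{proof}
For every $\ell$, the group $A[\ell^\infty](K_B)$ is the sum of a finite group and $(\Q_\ell/\Z_\ell)^{r_\ell}$. So the second claim follows from the first.

First assume the hypotheses of \S\ref{S:setup}, and take $\ell>\max(2,c_0^{-1})$ with $e_\ell=0$. The group $A[\ell^\infty](K_B)$ is the sum of its parts $Y_\lambda$, each stable under $\Gal(K)$ and $\End(A)$. Suppose that $Y_\lambda\ne0$. Lemma~\ref{L:stable} gives $Y_\lambda[\ell]=\ell^{-1}T_\lambda/T_\lambda$, so $N_\ell$ acts trivially on $T_\lambda/\ell T_\lambda$. Lemma~\ref{L:degree} then forces $\dim(H_\ell|V_\lambda)=0$. The image of $N_\ell$ in $\GL(T_\lambda)$ is thus a finite subgroup of the torsion-free group $1+\ell\End(T_\lambda)$. So it is trivial, and $Y_\lambda=V_\lambda/T_\lambda$ is divisible.

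In general, choose a finite Galois extension $K'/K$ over which $C$ has connected, independent Galois representations. An isogeny induces isomorphisms on $\ell$-power torsion for almost all $\ell$, so $A[\ell^\infty](K'_B)$ is divisible for almost all $\ell$. If also $\ell\nmid[K':K]$, the invariants of $\Gal(K'_B/K_B)$ form a direct summand of this group, and so are divisible.
\end{proof}

Let $\til G$ be the Hodge-maximal cover of $G=\MT(A\times B)$, and put
\[
\til H=\ker\bigl(\til G\to\MT(B)\bigr).
\]

\begin{thm}\label{T:frob}
Suppose that $A$ and $B$ satisfy the Mumford--Tate conjecture. There are a finite disjoint union $F$ of $\til H$-torsors over $\Q$ and a morphism $j\colon F\to\GL_{H_1(C,\Q)}$ with the following properties.
\begin{enumerate}
\item For almost all $\ell$, we have $\rho_\ell(\Gal(K_B))=j(F(\Z_\ell))$.
\item Let $\Omega/\Q$ be a finite Galois extension over which the geometric components of $F$ are defined. For $\varphi\in\Gal(\Omega/\Q)$, let $r(\varphi)$ be the dimension of the subspace of $H_1(A,\bar\Q)$ fixed by all points of all $\varphi$-stable components. Then $r$ is a class function, and $r_\ell=r(\Frob_\ell)$ for almost all $\ell$.
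\end{enumerate}
Moreover, there is a finite extension $K_0/K$ such that, when the base field is any finite extension of $K_0$, one can take $F=\til H$ and $j=\pi$.
\end{thm}

\begin{proof}
Let $K_0/K$ be a finite Galois extension, containing the field $K_1$ of Proposition~\ref{P:image}, over which $C$ has connected, independent Galois representations. By \eqref{E:N} and that proposition, $\rho(\Gal((K_0)_B))=\prod N_\ell$, with $N_\ell=\pi(\til H(\Z_\ell))$ for almost all $\ell$. If $L/K_0$ is finite, then $\rho(\Gal(L_B))$ is open in this product, so it projects onto almost all factors. This proves (a) over $L$, with $F=\til H$.

Over $K$, let $\sigma_1,\dots,\sigma_m$ represent the cosets of $\Gal((K_0)_B)$ in $\Gal(K_B)$. Let $(P_i,j_i)$ be attached to $\sigma_i$ by Lemma~\ref{L:torsor}. Let $F_i\subset P_i$ be the closed subscheme on which $j_i$ restricts to the identity of $H_1(B,\Q)$. For almost all $\ell$ there is $p\in P_i(\Z_\ell)$ with $j_i(p)=\rho_\ell(\sigma_i)$. This point lies on $F_i$, because $\sigma_i$ acts trivially on $T_\ell B$. So $F_i$ is nonempty, hence an $\til H$-torsor, and
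\[
j_i(F_i(\Z_\ell))=j_i(p\,\til H(\Z_\ell))=\rho_\ell(\sigma_i)N_\ell .
\]
Taking $F=\coprod F_i$ proves (a).

It remains to deduce (b) from (a). Conjugating $\varphi$ replaces the fixed subspace by a Galois conjugate, so $r$ is a class function. Take $\ell$ large, and fix an embedding $\bar\Q\to\bar\Q_\ell$. A component of $F$ which contains a $\Z_\ell$-point is stable under $\Frob_\ell$. Conversely, a stable component reduces to a torsor under the connected group $\til H^\circ_{\F_\ell}$. It has an $\F_\ell$-point by Lang's theorem, and so a $\Z_\ell$-point by smoothness. Its $\Z_\ell$-points then form a nonempty open subset of the $\Q_\ell$-points of a smooth, geometrically irreducible variety, so they are Zariski dense in it. Thus the Zariski closure of $F(\Z_\ell)$ is the union of the $\Frob_\ell$-stable components. By (a), the subspace of $V_\ell A$ fixed by $\Gal(K_B)$ has dimension $r(\Frob_\ell)$.
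\end{proof}

\subsection{Potentially torsion infinite pairs}

\begin{cor}\label{C:fields}
Suppose that $A$ and $B$ satisfy the Mumford--Tate conjecture. Then $L_A\subset L_B$ for some finite $L/K$ if and only if $\MT(A\times B)\to\MT(B)$ is an isomorphism. In that case one can take $L=K_0$.
\end{cor}

\begin{proof}
Let $H$ be the kernel. Each $\rho_\ell$ maps $\Gal((K_0)_B)$ into $H(\Q_\ell)$, so $H=1$ implies $(K_0)_A\subset(K_0)_B$. Conversely, suppose that $L_A\subset L_B$. We may enlarge $L$ to contain $K_0$. Apply Theorem~\ref{T:frob} over $L$ to a large prime which splits completely in $\Omega$. It gives $\dim H_1(A,\Q)^H=r(1)=2\dim A$. Since $H$ acts faithfully on $H_1(A,\Q)$, it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
By Theorem~\ref{T:A}, the map $G\to\MT(B)$ is an isogeny. So $\pi_1(G)$ embeds in $\pi_1(\MT(B))$, compatibly with the Hodge cocharacters. Hence $\til G=\til G_B$ and $\til H=\Delta_B$. As $\Delta_B$ is finite, $\Delta_B(\Z_\ell)=\Delta_B(\Q_\ell)$ for almost all $\ell$. The displayed formula is now Theorem~\ref{T:frob}(a), and
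\[
r(\varphi)=\dim H_1(A,\bar\Q)^{\Delta_B(\bar\Q)^\varphi}.
\]

Case (a) is Corollary~\ref{C:fields}. Outside this case, $H_1(A,\Q)^{\Delta_B}$ is a proper subrepresentation of the irreducible $G$-representation $H_1(A,\Q)$, so $r(1)=0$. Let $L/K_0$ be finite. By Theorems \ref{T:div} and \ref{T:frob}, for almost all $\ell$ we have $A[\ell](L_B)\ne0$ if and only if $r(\Frob_\ell)>0$. Chebotarev's theorem gives (b). For (c), replace a given $L$ by $LK_0$. Examples \ref{X:unitary} and \ref{X:11} show that all three cases occur.
\end{proof}

\section{Applications}\label{S:app}

\begin{exa}
Suppose that $A$ is absolutely simple, that $B\ne0$, that both satisfy the Mumford--Tate conjecture, and that the Hodge group of $A\times B$ is the product of the two Hodge groups. Then $\gamma(A,B)=2\dim A/(\dim\MT(A)-1)$. For two elliptic curves which are not geometrically isogenous, the optimal exponent over $K_B$ is therefore $2$ if $A$ has complex multiplication and $2/3$ if it does not. Over $K$ the corresponding exponents are $1$ and $1/2$.
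\end{exa}

\begin{exa}\label{X:unitary}
Let $k$ be an imaginary quadratic field with quadratic character $\chi$, and let $A$ be an elliptic curve with complex multiplication by $k$. Let $B$ have geometric endomorphism algebra $k$, acting with signature $(a,b)$, where $a>b\ge1$. Assume that $\MT(B)$ is the full unitary similitude group $\mathrm{GU}$, with multiplier $\nu$, and that $B$ satisfies the Mumford--Tate conjecture. These assumptions hold automatically for signatures $(2,1)$ and $(3,1)$; see \cite[\S\S3.2 and 5.3]{ADW} and \cite{MZ}.

Let $T^k=\operatorname{Res}_{k/\Q}\mathbb G_m$. With the action of $k$ on $A$ suitably normalized, the Hodge structure of $A\times B$ factors through
\[
G'=\{(z,g)\in T^k\times\mathrm{GU}:\ \nu(g)=z\bar z,\ \det\nolimits_kg=z^a\bar z^b\}.
\]
This group is an extension of $T^k$ by $\mathrm{SU}$. The group $G=\MT(A\times B)$ maps onto $T^k$ and has derived group $\mathrm{SU}$, so $G=G'$. As $\mathrm{SU}$ is simply connected, $\pi_1(G)=X_*(T^k)$, which is generated by $\mu$ and its conjugate. Hence $\til G=G$, and with $m=a-b$,
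\[
\Delta_B=\{z\in T^k:z\bar z=1,\ z^m=1\}.
\]
For almost all $\ell$, the group $\Delta_B(\Q_\ell)$ is cyclic of order $\gcd(m,\ell-\chi(\ell))$, and its nontrivial elements fix no nonzero point of $A[\ell]$. So for each finite $L/K_0$ and almost all $\ell$,
\[
A[\ell^\infty](L_B)=\begin{cases}A[\ell^\infty]&\text{if }\gcd(m,\ell-\chi(\ell))=1,\\0&\text{otherwise.}\end{cases}
\]
For signature $(2,1)$ we are in case (a) of Theorem~\ref{T:C}. For signature $(3,1)$ we are in case (c). There $A$ is potentially torsion infinite for $B$, yet over each field $L_B$ with $L/K$ finite, only finitely many primes contribute to its torsion.
\end{exa}

\begin{exa}\label{X:11}
Let $\sigma$ generate $\Gal(\Q(\zeta_{11})/\Q)$. As in \cite[Example 5.7]{ADW}, let $A$ and $B$ have CM types
\[
\Phi_1=1+\sigma^2+\sigma^4+\sigma^6+\sigma^8,\qquad\Phi_2=1+\sigma^2+\sigma^3+\sigma^4+\sigma^6,
\]
written as elements of the group ring $R=\Z[\sigma]/(\sigma^{10}-1)$. Up to the automorphism $\sigma\mapsto\sigma^{-1}$, the character groups of $\MT(B)$ and $G=\MT(A\times B)$ are the ideals $R\Phi_2$ and $R\Phi_1+R\Phi_2$. Both lie in the saturated lattice
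\[
\Lambda=\Bigl\{\sum n_i\sigma^i:\ n_i+n_{i+5}\text{ is independent of }i\Bigr\}.
\]

Reduce modulo $\sigma^5+1$. The kernel on $\Lambda$ is generated by $\sum\sigma^i=(1+\sigma^5)\Phi_2$. The image of $\Lambda$ consists of the elements whose five coefficients have the same parity, and has index $16$. The image of $\Phi_2$ is $1-\sigma+\sigma^2+\sigma^3+\sigma^4$. It takes the value $3$ at $-1$ and the value $2\zeta^3$ at a primitive tenth root of unity $\zeta$, so it generates an ideal of index $48$. Hence $\Lambda/R\Phi_2\cong\Z/3$, by evaluation at $\sigma=-1$.

Under this map the two weights $\Phi_1$ and $\sigma\Phi_1$ of $A$ go to $\pm5\neq0$. So the character group of $G$ is $\Lambda$. Because $\Lambda$ is saturated, the conjugates of $\mu$ generate $X_*(G)$, and $\til G=G$. Thus $\Delta_B$ has order $3$, and its nontrivial elements fix no nonzero vector of $H_1(A,\bar\Q)$. (The order $9$ stated in \cite{ADW} overlooks the element $\sum\sigma^i$ common to the two ideals. This does not affect the conclusion drawn there.)

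Galois acts on the character group of $\Delta_B$ through the character $\chi$ of $\Q(\sqrt{-11})$. So for $\ell\nmid33$ we have $\Delta_B(\Q_\ell)\ne1$ exactly when $\ell\equiv\chi(\ell)\pmod3$. For each finite $L/K_0$ and almost all $\ell$, we conclude that
\[
A[\ell^\infty](L_B)=\begin{cases}A[\ell^\infty]&\text{if }\ell\text{ is inert in }\Q(\sqrt{33}),\\0&\text{if }\ell\text{ splits in }\Q(\sqrt{33}).\end{cases}
\]
The variety $A$ is geometrically isogenous to a power of an elliptic curve, and that curve, paired with $B$, falls under case (b) of Theorem~\ref{T:C} with density $1/2$.
\end{exa}

\end{document}
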